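\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Thmint}{Theorem}
\renewcommand{\theThmint}{\Alph{Thmint}}
\newtheorem{Corint}[Thmint]{Corollary}

\newcommand{\Cs}{\mbox{${\rm C}^\ast$}}
\newcommand{\Ot}{\mathcal{O}_2}
\newcommand{\Mt}{\mathbb{M}_2}
\newcommand{\rg}{{\rm C}^\ast_r(\Gamma)}
\DeclareMathOperator{\dist}{dist}

\title[Exact \Cs-algebras as decreasing intersections]
{Exact \Cs-algebras as decreasing intersections of Cuntz algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We give a short proof of Suzuki's theorem on group \Cs-algebras as decreasing
intersections of nuclear \Cs-algebras. The proof uses neither group actions nor
free products, and it applies to every unital separable exact \Cs-algebra. In
particular, the reduced \Cs-algebra of every countable exact group, with or
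without the approximation property, is the intersection of a decreasing sequence
of copies of the Cuntz algebra $\Ot$.
\end{abstract}
\maketitle

\section{Introduction}
A separable \Cs-algebra is exact precisely when it embeds into the Cuntz algebra
$\Ot$ \cite{KP}. Suzuki \cite{Suz} asked how tightly an exact \Cs-algebra can be
enclosed by nuclear ones. For a countable exact group $\Gamma$, he constructed an
algebra lying between the reduced group \Cs-algebra $\rg$ and the intersection of
the group von Neumann algebra $L(\Gamma)$ with the uniform Roe algebra
${\rm C}^\ast_u(\Gamma)$, and he realized it in two ways as a decreasing
intersection of nuclear \Cs-algebras. When $\Gamma$ has the approximation
property (AP), his algebra is $\rg$. In this paper we obtain both realizations
from one explicit construction, in which the group plays no role.

\begin{Thmint}\label{Thmint:Main}
Every unital separable exact \Cs-algebra $A$ has the following two properties.
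\begin{itemize}
\item
It is isomorphic to the intersection of a decreasing sequence
$(B_n)_{n=1}^\infty$ of \Cs-algebras, each isomorphic to $\Ot$.
\item
It is isomorphic to the intersection of a decreasing sequence
$(A_n)_{n=1}^\infty$ of separable nuclear \Cs-algebras which has multiplicative
conditional expectations $E_n\colon A_1\rightarrow A_n$ with
$E_n\circ E_m=E_n$ whenever $n\geq m$.
\end{itemize}
\end{Thmint}

By definition, $\Gamma$ is exact when $\rg$ is exact. So we may take $A=\rg$, and
we recover all of \cite[Theorem A]{Suz}, with the AP removed from its last
assertion.

\begin{Corint}\label{Corint:Group}
For every countable discrete exact group $\Gamma$, some \Cs-algebra $A$ with
$\rg\subset A\subset L(\Gamma)\cap{\rm C}^\ast_u(\Gamma)$ has both properties in
Theorem \ref{Thmint:Main}. One can always choose $A=\rg$.
\end{Corint}

The first property does not require a unit. This gives the next corollary, which
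also covers the extensions of free group \Cs-algebras treated by KK-theory in
\cite[Theorem C]{Suz}.

\begin{Corint}\label{Corint:Exact}
A separable \Cs-algebra is exact if and only if it is isomorphic to the
intersection of a decreasing sequence of copies of $\Ot$.
\end{Corint}

The proof of Theorem \ref{Thmint:Main} runs as follows. We place $A$ in $\Ot$ and
choose unitaries $u_n\in\Ot$ which asymptotically commute with the elements of
$A$ and with no others. We then conjugate the tails of
$\Ot\otimes\Mt\otimes\Mt\otimes\cdots$ by the partial products of the matrices
${\rm diag}(1,u_n)$, the $n$th matrix being placed in the $n$th copy of $\Mt$.
This yields $(B_n)$. Replacing $\Mt$ by its diagonal yields $(A_n)$.

The proof in \cite{Suz} relies on amenable actions of exact groups, nuclearity of
their crossed products, three theorems on reduced free products (simplicity,
nuclearity, and existence of conditional expectations), the $\Ot$-absorption
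theorem, and a theorem of Zacharias on groups with the AP. Of these we keep only
a part of what is contained in the $\Ot$-absorption theorem and its proof, namely
Theorem \ref{Thm:O2} below. Suzuki later obtained decreasing sequences of copies
of $\Ot$ by a second method \cite[Corollary B and Section 2]{Suzfp}, based on his
amenable actions on $\Ot$ \cite{Suzeq}. That method also needs the AP to identify
the intersection with $\rg$. For general unital separable exact \Cs-algebras, the
closest result we know is due to Fima, Oppelmayer, and Tao
\cite[Theorem B]{FOT}. They present such an algebra as a limit of copies of $\Ot$
in the Wijsman topology, by a sequence which is not required to decrease.

Two ideas in our proof are borrowed. The use of tails of infinite tensor
products, and of slice maps to compute their intersection, comes from
\cite{Suz}. Lemma \ref{Lem:comm} is a quantitative form, for $\Ot$, of Farah's
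bicommutant theorem \cite{Far}, which descends from theorems of Voiculescu
\cite{Vo} and Hadwin \cite{Had}. We prove it directly. The Hahn--Banach step in
that proof is the familiar one from this circle of ideas; see also
\cite[Theorem 3.2]{Rie}.

\subsection*{Organization of the paper}
Section \ref{Sec:Pre} states the results that we quote. Section \ref{Sec:proof}
contains the proofs of Theorem \ref{Thmint:Main} and Corollary
\ref{Corint:Exact}.

\subsection*{Notation}
Tensor products are minimal, and a unital subalgebra contains the unit of the
ambient algebra. We write $[x,y]:=xy-yx$. The algebra of $2\times2$ matrices is
denoted by $\Mt$, and that of compact operators on a Hilbert space $H$ by
$\mathbb{K}(H)$.

\section{Preliminaries}\label{Sec:Pre}
Standard facts on nuclearity, exactness, and multiplicative domains can be found
in \cite{BO}.

\subsection{The Cuntz algebra $\Ot$}
The algebra $\Ot$ is unital, separable, and nuclear. We use three further facts.

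\begin{Thm}\label{Thm:O2}
The following statements hold.
\begin{enumerate}[\upshape (1)]
\item
Every unital separable exact \Cs-algebra embeds unitally into $\Ot$
{\upshape(Kirchberg; \cite[Theorem 2.8]{KP})}.
\item
For every unital $\ast$-endomorphism $\sigma$ of $\Ot$, there are unitaries
$z_m\in\Ot$ such that $z_m\sigma(x)z_m^\ast\rightarrow x$ in norm for all
$x\in\Ot$
{\upshape(R{\o}rdam \cite[Theorem 3.6]{Ror}; see \cite[Proposition 0.7]{KP})}.
\item
$\Ot\otimes\bigotimes_{k=1}^\infty\Mt\cong\Ot$
{\upshape(a special case of \cite[Theorem 3.8]{KP})}.
\end{enumerate}
\end{Thm}

\subsection{Functionals and approximate units}\label{Sub:fa}
Let $B$ be a unital separable \Cs-algebra. By the polar decomposition of
functionals and the GNS construction, each functional of norm one on $B$ has the
form $\langle\rho(\,\cdot\,)\xi,\eta\rangle$, where $\rho$ is a unital
representation on a separable Hilbert space $H$ and $\xi,\eta\in H$ are unit
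vectors. For such a representation, $\mathbb{K}(H)$ has a quasicentral
approximate unit \cite[Theorem 1]{Arv}. That is, there are positive contractions
$e_k\in\mathbb{K}(H)$ such that $e_k\rightarrow1$ strongly and
$\|[e_k,\rho(x)]\|\rightarrow0$ for all $x\in B$.

\section{Proof of Theorem \ref{Thmint:Main}}\label{Sec:proof}
By Theorem \ref{Thm:O2} (1), we may assume that $A$ is a unital \Cs-subalgebra of
$\Ot$.

\begin{Lem}\label{Lem:comm}
Let $b\in\Ot$, let $F\subset A$ be finite, and let $\epsilon>0$. Then there is a
unitary $u\in\Ot$ such that $\|[u,a]\|<\epsilon$ for all $a\in F$ and
$\|[u,b]\|\geq\dist(b,A)$.
\end{Lem}
\begin{proof}
We may assume that $d:=\dist(b,A)>0$. The Hahn--Banach theorem gives a functional
of norm one on $\Ot$ which vanishes on $A$ and takes the value $d$ at $b$. Write
it as $\langle\rho(\,\cdot\,)\xi,\eta\rangle$ and choose $(e_k)$ as in Section
\ref{Sub:fa}. The projection $P$ onto the closure of $\rho(A)\xi$ commutes with
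$\rho(A)$, and we have $P\xi=\xi$ and $P\eta=0$. Consider the unitaries
\[v_k:=\exp(i\pi e_kPe_k)\in 1+\mathbb{K}(H).\]
For $a\in A$ we have $\|[e_kPe_k,\rho(a)]\|\leq2\|[e_k,\rho(a)]\|\rightarrow0$,
and hence $\|[v_k,\rho(a)]\|\rightarrow0$. On the other hand, $v_k$ converges
strongly to $\exp(i\pi P)=1-2P$, so that
\[\langle[v_k,\rho(b)]\xi,\eta\rangle\rightarrow
\langle[1-2P,\rho(b)]\xi,\eta\rangle=2d.\]
Thus for large $k$, the unitary $v:=v_k$ satisfies $\|[v,\rho(a)]\|<\epsilon$ for
all $a\in F$ and $\|[v,\rho(b)]\|>d$.

The separable \Cs-algebra $\rho(\Ot)+\mathbb{K}(H)$ is nuclear, as an extension
of nuclear \Cs-algebras. By Theorem \ref{Thm:O2} (1), it has a unital embedding
$j$ into $\Ot$. Apply Theorem \ref{Thm:O2} (2) to $\sigma:=j\circ\rho$. For the
resulting unitaries $z_m$ and every $x\in\Ot$,
\[\lim_{m}\|[z_mj(v)z_m^\ast,x]\|=\|[j(v),j(\rho(x))]\|=\|[v,\rho(x)]\|.\]
So $u:=z_mj(v)z_m^\ast$ works for large $m$.
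\end{proof}

\begin{proof}[Proof of Theorem \ref{Thmint:Main}]
Take a dense sequence $(a_k)_{k=1}^\infty$ in $A$, and a sequence
$(b_n)_{n=1}^\infty$ which visits each point of a countable dense subset of $\Ot$
infinitely often. By Lemma \ref{Lem:comm}, there are unitaries $u_n\in\Ot$ with
\begin{equation}\label{Eq:u}
\|[u_n,a_k]\|<2^{-n}\quad(k\leq n),\qquad \|[u_n,b_n]\|\geq\dist(b_n,A).
\end{equation}
Every $b\in\Ot$ is the limit of a subsequence of $(b_n)$, and therefore
\begin{equation}\label{Eq:detect}
\limsup_{n}\|[u_n,b]\|\geq\dist(b,A)\qquad(b\in\Ot).
\end{equation}

We first define the two sequences. Put
$C_0:=\Ot\otimes\bigotimes_{k=1}^\infty\Mt$, and regard $\Ot$ as its first tensor
factor. Let $p_k\in C_0$ be the projection ${\rm diag}(0,1)$ in the $k$th copy of
$\Mt$, and let $\mathbb{D}\subset\Mt$ be the algebra of diagonal matrices. For
$n\geq0$, consider the unital subalgebras
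\[D_n:=\Ot\otimes\bigotimes_{k>n}\mathbb{D}\ \subset\
C_n:=\Ot\otimes\bigotimes_{k>n}\Mt\]
of $C_0$. For $n\geq1$, define unitaries
\[w_n:=(1-p_n)+u_np_n\in D_{n-1},\qquad W_n:=w_1w_2\cdots w_n\in D_0,\]
and set
\[A_n:=W_nD_nW_n^\ast\ \subset\ B_n:=W_nC_nW_n^\ast.\]
Both sequences decrease, because $w_{n+1}\in D_n\subset C_n$. Each $A_n$ is
separable and nuclear, and each $B_n$ is isomorphic to $\Ot$ by Theorem
\ref{Thm:O2} (3).

Next we construct the conditional expectations. Let
$R_n\colon C_0\rightarrow C_n$ be the conditional expectation which applies the
state $x\mapsto x_{1,1}$ to each of the first $n$ copies of $\Mt$. This state is
a character on $\mathbb{D}$, so $R_n$ restricts to a $\ast$-homomorphism
$D_0\rightarrow D_n$. For $m\leq n$ we have $R_n\circ R_m=R_n$ and $R_n(W_m)=1$.
In particular the unitary $W_m$ lies in the multiplicative domain of $R_n$, and
\begin{equation}\label{Eq:R}
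R_n(W_mxW_m^\ast)=R_n(x)\qquad(x\in C_0,\ m\leq n).
\end{equation}
Define $E_n(x):=W_nR_n(x)W_n^\ast$ for $x\in C_0$. By \eqref{Eq:R}, the map $E_n$
fixes $B_n$ pointwise, and $E_n\circ E_m=E_n$ for $m\leq n$. Since
$A_1\subset D_0$, the restriction of $E_n$ to $A_1$ is a $\ast$-homomorphism into
$A_n$ which fixes $A_n$ pointwise. These restrictions are the required
multiplicative conditional expectations.

Finally we compute the intersections. For $b\in\Ot$ we have
$[w_n,b]=[u_n,b]p_n$, and hence, with $W_0:=1$,
\begin{equation}\label{Eq:step}
\|W_nbW_n^\ast-W_{n-1}bW_{n-1}^\ast\|=\|[u_n,b]\|.
\end{equation}
By \eqref{Eq:u} and \eqref{Eq:step}, the norm limit
\[\theta(a):=\lim_{n}W_naW_n^\ast\]
exists for each $a=a_k$, and so by density for every $a\in A$. The map $\theta$
is an isometric $\ast$-homomorphism. Since $W_maW_m^\ast\in A_m\subset A_n$ for
$m\geq n$, we have
\[\theta(A)\subset\bigcap_{n=1}^\infty A_n\subset\bigcap_{n=1}^\infty B_n.\]
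Conversely, let $x\in\bigcap_{n=1}^\infty B_n$. The contractions $R_n$ converge
pointwise in norm to a map $C_0\rightarrow\Ot$, as one sees on elementary
tensors. Put $b:=\lim_nR_n(x)\in\Ot$. Since $x=E_n(x)=W_nR_n(x)W_n^\ast$,
\[\|x-W_nbW_n^\ast\|=\|R_n(x)-b\|\rightarrow0.\]
Now \eqref{Eq:step} gives $\|[u_n,b]\|\rightarrow0$, and \eqref{Eq:detect} gives
$b\in A$. Thus $x=\theta(b)$, and both intersections are equal to
$\theta(A)\cong A$.
\end{proof}

To remove the unit, we cut down by a decreasing sequence of projections, as is
done in \cite[Section 5]{Suz}.

\begin{proof}[Proof of Corollary \ref{Corint:Exact}]
Every \Cs-subalgebra of $\Ot$ is exact. Conversely, let $A$ be separable and
exact. Adjoin a new unit to obtain $A^+$, and let $\chi$ be the character of
$A^+$ with kernel $A$. Denote by $c$ the algebra of convergent complex sequences.
The \Cs-algebra
\[Q:=\{(x,f)\in A^+\oplus c:\chi(x)=\lim_k f(k)\}\]
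is unital, separable, and exact. By Theorem \ref{Thmint:Main}, we can write
$Q=\bigcap_nB_n$ with $(B_n)$ decreasing and $B_n\cong\Ot$. The projections
$q_n:=(1,1_{[n,\infty)})\in Q$ decrease, and hence so do the corners $q_nB_nq_n$.
Each corner is isomorphic to $\Ot$, since every nonzero projection of $\Ot$ is
Murray--von Neumann equivalent to $1$ \cite{Cun}. Their intersection consists of
the elements $(x,f)\in Q$ lying in $q_nQq_n$ for every $n$. This condition means
that $f=0$, so the intersection is $A\oplus0$.
\end{proof}

\end{document}
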